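# Derived functor transfer and theta lifts of arbitrary Harish-Chandra modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derived Zuckerman functors transfer representations between real forms of a complex group. J.-J. Ma gave a $K$-type criterion under which the transfer of a theta lift of a character shares a constituent with another such lift. He asked which operation on the smaller member of the dual pair corresponds to transfer. In a joint stable range, we show that the lift of the transfer of any Harish-Chandra module embeds in the transfer of its lift, modulo an explicit class of small modules. The degrees and multiplicities are explicit, no $K$-type hypothesis is needed, and all types of dual pairs are allowed. We also prove a converse, and give examples showing that literal commutativity is false.

## 1. Introduction

This paper compares local theta lifting with transfer between real forms. Our starting point is Ma's paper [Ma], whose main theorem concerns lifts of one-dimensional representations.

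**1.1.** Let $(G,G')$ be a complex reductive dual pair in $\mathrm{Sp}(W)$. Let $(G_i,G_i')$, $i=1,2$, be irreducible real dual pairs with this complexification. Their Cartan involutions are conjugations by complex structures $J_i\in \mathrm{Sp}(W)$. As in [Ma, §4], we take $J_1$ and $J_2$ to commute. Put
$$K_i=G^{J_i},\quad K_i'=G'^{J_i},\quad M=K_1\cap K_2,\quad M'=K_1'\cap K_2'.$$
Restricting to $M$ or $M'$ and applying a derived Zuckerman functor gives the *transfer functors*
$$\Gamma^j:\mathscr C(\mathfrak g,K_1)\to\mathscr C(\mathfrak g,K_2),\qquad \Gamma'^{\,j}:\mathscr C(\mathfrak g',K_1')\to\mathscr C(\mathfrak g',K_2').$$
They preserve finite length [Ki, Theorems 1.2 and 1.3].

Let $\mathscr A$ be the Weyl algebra of $W$, let $X_i$ be the $\sqrt{-1}$-eigenspace of $J_i$, and let $\mathscr Y_i=\mathscr A/\mathscr AX_i=\mathbb C[X_i]$ be the Fock model. The full theta lift of a module $\rho$ of finite length is the space of coinvariants
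$$\Theta_i(\rho)=(\mathscr Y_i\otimes\rho^\vee)_{\mathfrak g',K_i'}.$$
If $\rho$ is irreducible and $\Theta_i(\rho)\ne0$, its unique irreducible quotient is $\theta_i(\rho)$.

**1.2.** Transfers of singular unitary modules were studied in [EPWW], and Wallach and Zhu [WZ] conjectured a relation with theta lifts of characters. Loke, Ma and Tang [LMT] treated lifts of characters and of unitary lowest weight modules to $\mathrm O(p,q)$.

Ma's Theorem A concerns characters $\rho_1,\rho_2$ with the same differential. It assumes that some $K_2$-type of $\Theta_2(\rho_2)$ lies in the image of $\Gamma^jT$, where $T$ is a $(\mathfrak k_2,M)$-map from $\Theta_1(\rho_1)$ to an irreducible module. It concludes that $\Gamma^j\Theta_1(\rho_1)$ and $\Theta_2(\rho_2)$ have a common constituent. In [Ma, §1.2] he asks for an operation "?" with $\Gamma^j\circ\theta_1=\theta_2\circ\,?$.

**1.3.** The space $W$ is $\mathrm{Hom}(V',V)$ or $\mathrm{Hom}(V',V)\oplus\mathrm{Hom}(V,V')$, or a sum of two such spaces when the real groups are complex. Let $W^\circ$ be the set of points where all these maps have rank $\dim V'$ and the moment map of $G'$ vanishes. The pair $(G_i,G'_i)$ is in the stable range, with $G'_i$ smaller, exactly when $X_i$ meets $W^\circ$.

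We call the two pairs *jointly stable* if $X_1\cap X_2$ meets $W^\circ$. In that case put
$$c=\dim X_2/(X_1\cap X_2),\qquad e=\dim K_1'/M',\qquad \varepsilon=\textstyle\bigwedge^e(\mathfrak k_1'/\mathfrak m').$$
Thus $\varepsilon$ is a sign character of $M'$. Let $K''\subset K_2$ be the reductive part, chosen in §2.3, of the stabilizer of a point of $X_1\cap X_2\cap W^\circ$. Put $M''=K''\cap M$ and
$$\mathcal Q^k=\operatorname{im}\big(H^k(\mathfrak k_2,M)\to H^k(\mathfrak k'',M'')\big).$$
In particular $\mathcal Q^0=\mathbb C$.

In the stable range, the $K_2$-types $\tau$ of $\mathscr Y_2$ are indexed by tuples of Young diagrams of bounded heights (§2.5). Let $\tau(t)$ be obtained by adding $t$ columns of full height to each diagram. A $(\mathfrak g,K_2)$-module is *negligible* if, for every such $\tau$, it contains $\tau(t)$ for only finitely many $t$. Negligible modules form a Serre subcategory. A nonzero full lift $\Theta_2(\rho)$ is never negligible (Lemma 2.6).

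**Theorem A.** *Suppose that the two pairs are jointly stable. For every genuine $(\mathfrak g',K_1')$-module $\rho$ of finite length and every $j$, there is a natural monomorphism*
$$\bigoplus_{k-i=j-c+e}\mathcal Q^k\otimes\Theta_2\big(\Gamma'^{\,i}(\rho\otimes\varepsilon)\big)\ \hookrightarrow\ \Gamma^j\Theta_1(\rho)\tag{1}$$
*in the category of $(\mathfrak g,K_2)$-modules modulo negligible modules. If $K_1'\subset K_2'$, it is an injection of $(\mathfrak g,K_2)$-modules.*

**Corollary.** *Suppose that the pairs are jointly stable. Let $\rho_1$ be irreducible, and let $\rho_2$ be an irreducible subquotient of $\Gamma'^{\,i}(\rho_1\otimes\varepsilon)$.*

1. *$\Theta_2(\rho_2)$ and $\Gamma^{c-e-i}\Theta_1(\rho_1)$ have a common irreducible subquotient.*
2. *Let the pairs be of type I and $\rho_1,\rho_2$ be unitarizable, neither being the genuine character for $(\mathrm O(2n,2n),\mathrm{Sp}(2n,\mathbb R))$. Then $\theta_2(\rho_2)$ is a subquotient of $\Gamma^{c-e-i}\theta_1(\rho_1)$.*
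3. *If $K_1'=K_2'$, the whole module $\Theta_2(\rho_1)$ embeds in $\Gamma^c\Theta_1(\rho_1)$.*

Part 2 uses the equality $\Theta_i(\rho_i)=\theta_i(\rho_i)$, which holds under its hypotheses by [LM, Theorem A].

**1.4.** In the other direction, a single $K_2$-type suffices to place a constituent of a transfer inside a theta lift.

**Theorem B.** *Let $\rho_1$ be irreducible, let $\pi$ be an irreducible subquotient of $\Gamma^j\Theta_1(\rho_1)$, and let $\tau$ be a $K_2$-type of $\pi$.*

1. *Suppose that $(G_2,G'_2)$ is in the stable range and $G_2$ is neither $\mathrm{Sp}(p,q)$ nor $\mathrm{GL}_d(\mathbb H)$. If $\tau$ occurs in $\mathscr Y_2$, then $\pi$ is a subquotient of $\Theta_2(\rho_2)$ for some irreducible $\rho_2$ with the same $\mathcal U(\mathfrak g')^{G'}$-character as $\rho_1$.*
2. *In any range, suppose that $\rho_1,\rho_2$ are characters with the same differential. If $\tau$ occurs in $\Theta_2(\rho_2)$, then $\pi$ is a subquotient of $\Theta_2(\rho_2)$.*

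*If $\tau$ is reducible under $\mathfrak k_2$, which requires an even orthogonal factor in $K_2$, the conclusions hold after twisting $\pi$ by a character of $K_2/K_2^\circ$ that fixes $\tau$.*

Part 2 is a short refinement of Ma's argument which removes the map $T$. Part 1 extends the criterion to arbitrary $\rho_1$. It is a non-unitary relative of Li's classification of low rank representations [Li1].

**1.5.** Section 6 gives a family in which (1) is an isomorphism. It also shows that (1) need not be onto, that negligible modules cannot be omitted, and that separate stability of the two pairs is not enough. We do not determine the cokernel of (1) in general.

We use Ma's see-saw, together with a Thom class joining the two Fock models. This class plays the role of the Kudla–Millson cocycle [KM]. The main step is the splitting in Proposition 3.5. The appearance there of cohomologically induced modules is suggested by [Li2].

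**Notation.** The module $\mathscr Y_i$ carries an action of the $\det^{1/2}$ cover of $\mathrm{GL}(X_i)$. The two covers agree canonically over the connected group $\mathbf M=\mathrm{GL}(X_1)\cap \mathrm{GL}(X_2)$. We use this identification and omit covers from the notation. Put
$$K=K_2,\quad X=X_2,\quad s=J_1J_2^{-1},\quad Z=X_1\cap X_2=X^s,\quad \mathfrak s=\mathfrak{sp}(W).$$
We write $\omega:\mathcal U(\mathfrak s)\to\mathscr A$ for the oscillator map and $T_i(E)=(\mathscr Y_i\otimes E)_{\mathfrak g',K_i'}$. The symbol $\mathcal D$ denotes differential operators, $\delta_S$ the module of delta functions along a smooth subvariety $S$, and $\mathbf D$ a derived category.

## 2. Zuckerman functors, a see-saw pair and the stable range

**2.1.** Let $(\mathfrak a,B_2)$ be a pair, with $B_1\subset B_2$ reductive. Let $\Gamma_{B_1}^{B_2}$ and $\Pi_{B_1}^{B_2}$ be the right and left adjoints of the forgetful functor. We use the following standard facts; see [KnV] and [DV].

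* **(Z1)** $R^j\Gamma V=H^j(\mathfrak b_2,B_1;\mathbb C[B_2]\otimes V)$. This is the de Rham cohomology of the flat bundle on $B_2/B_1$ with fibre $V$, where $\mathfrak a$ acts on the fibre at $g$ through $\mathrm{Ad}(g^{-1})$. Hence cup product with $H^*(\mathfrak b_2,B_1)$ is $(\mathfrak a,B_2)$-linear, and a $B_2$-stable ideal annihilating $V$ annihilates $R^j\Gamma V$. The derived functors commute with restriction to smaller pairs having the same quotient $B_2/B_1$.
* **(Z2)** $(L_j\Pi V)^\vee=R^j\Gamma(V^\vee)$, and $L_j\Pi V=R^{d-j}\Gamma(V\otimes\bigwedge^d\mathfrak b_2/\mathfrak b_1)$ for $d=\dim B_2/B_1$.
* **(Z3)** For $B_1$ connected and $(\mathfrak a,B_1)$-modules $V,V'$, there is a Hochschild–Serre spectral sequence
$$\mathrm{Ext}^p_{\mathfrak a,B_1}(V,V')\otimes H^q(\mathfrak b_1)\Rightarrow \mathrm{Ext}^{p+q}_{\mathfrak a}(V,V').$$

**2.2.** Let $H'\supset G'$ be the centralizer of $K$ in $\mathrm{Sp}(W)$. It is a product of groups $\mathrm{Sp}_{2n}$, $\mathrm O_{2n}$ and $\mathrm{GL}_m$. By [H1] and [Ma, Lemma 2.8],
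$$\omega(\mathcal U(\mathfrak g))=\mathscr A^{G'},\qquad \omega(\mathcal U(\mathfrak g)^K)=\omega(\mathcal U(\mathfrak h')^{G'}).\tag{2}$$
Let $h\in\mathfrak h'$ act on $\mathbb C[X]$ as half the degree plus a constant. Its eigenspaces give $\mathfrak h'=\mathfrak u^-\oplus\mathfrak l'\oplus\mathfrak u^+$. Put $\mathfrak q'=\mathfrak l'+\mathfrak u^-$, and let $L'$ be the centralizer of $h$ in $H'$.

By the classification of dual pairs (cf. [H2, §3]), $\mathfrak g'$ is the fixed algebra of an involution $\iota$ of $H'^\circ$ with $\iota h=-h$. In particular
$$\mathfrak g'+\mathfrak q'=\mathfrak h',\qquad \mathfrak g'\cap\mathfrak q'=\mathfrak k_2'.\tag{3}$$
Let $\langle\,,\rangle$ be the trace form on the $\mathfrak{gl}$ factors of $\mathfrak h'$ and half the trace form on the others. It is $\iota$-invariant.

**2.3.** Assume that $(G_2,G'_2)$ is in the stable range. Then $(K,X,L')$ is a product of triples of two kinds:

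* (I) $K=\mathrm O_d$ or $\mathrm{Sp}_d$, $X=\mathrm{Hom}(\mathbb C^n,\mathbb C^d)$, $L'=\mathrm{GL}_n$, with $d\ge 2n$;
* (II) $K=\mathrm{GL}_d$, $X=\mathrm{Hom}(\mathbb C^p,\mathbb C^d)\oplus\mathrm{Hom}(\mathbb C^d,\mathbb C^q)$, $L'=\mathrm{GL}_p\times\mathrm{GL}_q$, with $d\ge p+q$.

The algebra $\mathfrak u^+$ acts by multiplication by the entries of a map $\mu:X\to U:=(\mathfrak u^+)^*$. This is the Gram matrix in case (I), and $(x,y)\mapsto yx$ in case (II). The set $X\cap W^\circ$ consists of the points of maximal rank in $\mu^{-1}(0)$.

Fix such a point $x_0$, and let $X_+$ be the span of $L'x_0$. The stabilizer of $X_+$ in $K$ is parabolic. Choose a Levi factor $L_K\times K''$, where $L_K\cong L'$ acts simply transitively on $L'x_0$ and $K''$ fixes $x_0$. Let $N$ be the unipotent radical of the opposite parabolic, and put $R=NL_K$.

The central one-parameter subgroup $\gamma$ of $L_K$ that dilates $X_+$ gives a grading $X=X_+\oplus X_0\oplus X_-$. Let $f\in\mathbb C[X]$ be the product of the determinants of the square blocks of the $X_+$-component.

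In the jointly stable case we take $x_0\in Z$ and, by Mostow's theorem, an $s$-stable Levi factor. The involution $s$ permutes the $K$-isotypic components of $X$ and respects their tensor decompositions. It therefore preserves $L_K$, $K''$, $N$, $\gamma$ and the grading.

The next lemma is an instance of the local structure theorem of [BLV].

**2.4. Lemma.** *The open set $X_f=\{f\ne0\}$ is $R$-equivariantly isomorphic to $R\times U$ over $U$, and $K''$ fixes $1\times U$ pointwise. In the jointly stable case, $Z\cap X_f=R^s\times U^s$.*

*Proof.* A unique element of $L_K$ moves the $X_+$-component of a point of $X_f$ to $x_0$. The group $N$ then clears the $X_0$-component. Its subgroup of $\gamma$-weight $-2$ translates the $X_-$-component simply transitively along the kernel of the linear surjection $X_-\to U$, $v\mapsto\mu(x_0+v)$. For a complement $S_0$ to this kernel, $x_0+S_0$ is therefore a section. In the jointly stable case, choose $S_0$ to be $s$-stable. ∎

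**2.5.** We recall the decomposition of [KaV]; see also [LM, §2.1]. Under $L_K\times L'$, the subspace $\mathbb C[X_+]\subset\mathscr Y_2$ is a sum $\bigoplus\tau_\flat\otimes\tau'$. The sum runs over tuples of Young diagrams, one with at most $n$ rows for each factor $\mathrm{GL}_n$ of $L'$. Each $\tau_\flat$ is fixed by $N$ and generates an irreducible $K$-module $\tau$. Moreover
$$\mathscr Y_2=\bigoplus_\tau\tau\otimes L(\tau),\qquad L(\tau)=\mathcal U(\mathfrak h')\otimes_{\mathcal U(\mathfrak q')}\tau'=\mathcal U(\mathfrak g')\otimes_{\mathcal U(\mathfrak k_2')}\tau',\tag{4}$$
and $L(\tau)$ is irreducible under $\mathfrak h'$. The type $\tau(t)$ is generated by $f^t\tau_\flat$. The polynomial $f$ has $\mathfrak l'$-weight $\langle 2h,\cdot\rangle$.

By Lemma 2.4, restriction gives
$$L(\tau)=\mathrm{Hom}_R(\tau_\flat,\mathscr Y_2[f^{-1}])=\mathbb C[U]\otimes\tau'.$$
The action of $\mathfrak h'$ on this space factors through
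$$\mathcal U(\mathfrak h')\to\mathcal D(X_f)^R=\mathcal U(\mathfrak r)\otimes\mathcal D(U)\to\mathcal D(U)\otimes\mathrm{End}\,\tau'.\tag{5}$$
So every $\mathcal D(U)$-module $\mathcal M$ gives an $\mathfrak h'$-module $\Psi\mathcal M=\mathcal M\otimes\tau'$. The last algebra in (5) acts faithfully on $L(\tau)$.

**2.6. Lemma.** *In the stable range, $\mathscr Y_2$ is a projective $(\mathfrak g',K'_2)$-module, and $T_2(E)$ is not negligible for any genuine $E\neq0$.*

*Proof.* By (4), $\mathscr Y_2$ is projective and $\mathrm{Hom}_K(\tau,T_2E)=(\tau'\otimes E)^{K_2'}$. Since $h\perp\mathfrak g'$, the character of $f$ has finite order on $K_2'$. Every irreducible genuine $L'$-module becomes some $\tau'$ after twisting by a large power of this character. Hence some $\tau$ occurs in $T_2E$, and so does $\tau(t)$ for all $t$ in an arithmetic progression. ∎

## 3. The Thom class and a splitting

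In Sections 3 and 4 the pairs are jointly stable.

**3.1.** As modules over $\mathscr A=\mathcal D(X)$, we have $\mathscr Y_2=\mathbb C[X]$ and $\mathscr Y_1=\delta_Z$. Thus $\mathrm{Ext}^*_{\mathscr A}(\mathscr Y_2,\mathscr Y_1)$ is spanned by the Thom class of $Z$, in degree $c$.

Let $\mathfrak j=\mathfrak s\ltimes(W\oplus\mathbb C)$, where $W\oplus\mathbb C$ is the Heisenberg algebra. Apply the Hochschild–Serre sequences for the ideals $\mathbb C\subset W\oplus\mathbb C\subset\mathfrak j$. As $\mathfrak s$ has no nontrivial characters, $\mathrm{Ext}^q_{\mathfrak j}(\mathscr Y_2,\mathscr Y_1)$ vanishes for $q<c$ and is spanned by the Thom class for $q=c$. By (Z3), the same holds for $\mathrm{Ext}_{\mathfrak j,\mathbf M}$. Restricting to $\mathfrak s$ gives an equivariant Thom class
$$\alpha\in\mathrm{Ext}^c_{\mathfrak s,\mathbf M}(\mathscr Y_2,\mathscr Y_1).$$

**3.2.** Put $B=K_1'\cdot(H'^{J_1})^\circ$, and let $B_h$ be the centralizer of $h\in\mathfrak b$ in $B$. Then $\mathfrak b=\mathfrak v^-\oplus\mathfrak b_h\oplus\mathfrak v^+$, with $\mathfrak v^\pm=\mathfrak b\cap\mathfrak u^\pm$.

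Taking $J_1$-invariants in (3) shows that $\dim\mathfrak v^+=e$. Since $J_2$ acts on $\mathfrak u^+$ by $-1$, the zero locus of $\mathfrak v^+$ in $U$ is $U^s$. Hence $U^s$ has codimension $e$ in $U$, and $R^s$ has codimension $c-e$ in $R$.

The groups $K$ and $B$ commute, and $K\cap B\subset M\cap B_h$. So $\alpha$ gives, by two adjunctions, a morphism
$$L\Pi_{B_h}^B\mathscr Y_2\to R\Gamma_M^K\mathscr Y_1[c]\qquad\text{in }\mathbf D(\mathfrak s,KB).$$
Each $L(\tau)$ is filtered by generalized Verma modules of $\mathfrak b$, induced from $S^k(\mathfrak u^+/\mathfrak v^+)\otimes\tau'$. These have projective resolutions of length $e$. Hence $L_j\Pi_{B_h}^B\mathscr Y_2=0$ for $j>e$, and we obtain
$$a:\ \Sigma\to R\Gamma_M^K\mathscr Y_1[c-e],\qquad \Sigma:=L_e\Pi_{B_h}^B\mathscr Y_2=R^e\Gamma_{B_h}^B\mathscr Y_2.\tag{6}$$

Until §4.2 we fix a $K$-type $\tau_0$ of $\mathscr Y_2$ and take $\tau=\tau_0(t)$, with $t$ sufficiently large. Put
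$$L=L(\tau),\qquad\sigma=\mathrm{Hom}_K(\tau,\Sigma),\qquad \mathcal N=C^\bullet(\mathfrak k,M;\mathrm{Hom}(\tau,\mathscr Y_1)).$$
The $\tau$-component of $a$ is a morphism $\sigma\to\mathcal N[c-e]$ in $\mathbf D(\mathfrak h',B)$.

**3.3. Lemma.** *We have $L\Pi_{B_h}^BL=\sigma[e]$, and $\sigma$ is an irreducible admissible $(\mathfrak h',B)$-module.*

*Proof.* For the connected group $B^\circ$, this is cohomological induction in the good range. It is concentrated in degree $e$ and gives an irreducible module $\sigma_0$ [KnV, Theorem 0.50].

The module $\sigma$ is induced from $B^\circ B_h$, so it suffices to show that $g\sigma_0\not\cong\sigma_0$ for $g\notin B^\circ B_h$. We may assume that $g$ normalizes a maximal torus of $B_h^\circ$.

By the filtration in §3.2, the $B^\circ$-types of $\sigma_0$ have infinitesimal characters $2th+\nu+O(1)$, where $\nu$ is a sum of weights of $\mathfrak u^+$. One with $\nu=0$ occurs. If $g\sigma_0\cong\sigma_0$, it follows that
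$$2t\langle wgh,h\rangle\ge2t\langle h,h\rangle+O(1)$$
for some $w$ in the Weyl group of $B^\circ$. For large $t$ this forces $wgh=h$, so $g\in B^\circ B_h$. ∎

Put $\tilde\sigma=\Psi(\delta_{U^s})$, and let $r\in\mathrm{Ext}^e_{\mathcal D(U)}(\mathbb C[U],\delta_{U^s})$ be the Thom class.

**3.4. Lemma.**

1. *$\mathrm{Ext}^q_{\mathfrak h'}(L,\tilde\sigma)=0$ for $q<e$, and $\Psi(r)\neq0$ in $\mathrm{Ext}^e_{\mathfrak h'}(L,\tilde\sigma)$.*
2. *$R^q\Gamma_{B_h^\circ}^{B^\circ}\tilde\sigma=0$ for $q>0$, and $\Gamma_{B_h^\circ}^{B^\circ}\tilde\sigma\cong\sigma_0$ as $B^\circ$-modules.*

*Proof.* (1) We use the Fourier transform $\mathcal D(U)\cong\mathcal D(\mathfrak u^+)$, as in [KP]. It turns $\mathbb C[U]$ into the delta functions at $0$.

Regard $\mathfrak u^+$ as the open cell in the variety of parabolics of type $\mathfrak q'$. Its preimage in the flag variety $\mathcal B$ of $\mathfrak h'$ gives an affine open embedding $j:\mathfrak u^+\times\mathcal B_{\mathfrak l'}\to\mathcal B$. Let $\mathcal O_{\tau'}$ be the Borel–Weil bundle of $\tau'$ on $\mathcal B_{\mathfrak l'}$. Choose the twist $\mathcal D_\lambda$ on $\mathcal B$ for which $j_*(\delta_0\boxtimes\mathcal O_{\tau'})$ has the generalized Verma module $L$ as its space of sections. Then, for every $\mathcal M$,
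$$\Psi\mathcal M=H^0\big(\mathcal B,j_*(\widehat{\mathcal M}\boxtimes\mathcal O_{\tau'})\big).$$
Indeed, both actions come from homomorphisms to $\mathcal D(U)\otimes \mathrm{End}\,\tau'$, and these agree on the faithful module $L$.

For large $t$, the parameter $\lambda$ is regular dominant. So taking sections is an equivalence onto the modules over the central quotient $\mathcal U_\lambda$ of $\mathcal U(\mathfrak h')$ [BB]. By adjunction and the Künneth formula,
$$\mathrm{Ext}^*_{\mathcal U_\lambda}(L,\tilde\sigma)=\mathbb Cr\otimes H^*(\mathcal B_{\mathfrak l'}).$$
The change of rings spectral sequence for $\mathcal U(\mathfrak h')\to\mathcal U_\lambda$ preserves the lowest nonzero Ext group. This proves (1).

(2) Let $x_1,\dots,x_e$ be a basis of $\mathfrak v^+$. The Čech complex is an exact sequence of $\mathfrak h'$-modules
$$0\to L\to\bigoplus_i L[x_i^{-1}]\to\dots\to L[(x_1\cdots x_e)^{-1}]\to\tilde\sigma\to0.$$
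Let $\xi$ be a finite-dimensional $B^\circ$-module, and let $V$ be one of the localizations. Some $x_i$ acts invertibly on $V$ and nilpotently on $\bigwedge\mathfrak b^*\otimes\xi^*$. Its action on $C^\bullet(\mathfrak b;\xi^*\otimes V)$ is then invertible and null-homotopic, so this complex is acyclic. Therefore
$$H^q(\mathfrak b;\xi^*\otimes\tilde\sigma)\cong H^{q+e}(\mathfrak b;\xi^*\otimes L).$$
By Lemma 3.3 and (Z1)–(Z3), the right side is $\mathrm{Hom}_{B^\circ}(\xi,\sigma_0)\otimes H^q(\mathfrak b_h)$. Now apply (Z3) to the left side. Comparing highest degrees shows that $H^q(\mathfrak b,B_h^\circ;\xi^*\otimes\tilde\sigma)=0$ for $q>0$. Degree zero gives the multiplicities. ∎

Choose a graded lift $\eta\mapsto\hat\eta$ from $\mathcal Q^*$ to $H^*(\mathfrak k,M)$, which is the space of invariant forms on $K/M$.

**3.5. Proposition.** *The morphism*
$$a_{\mathcal Q}:\bigoplus_k\mathcal Q^k\otimes\sigma[-k]\to\mathcal N[c-e],$$
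*given on $\eta\otimes\sigma$ by $\hat\eta\cup a$, has a left inverse in $\mathbf D(\mathfrak h',B)$.*

*Proof.* **Step 1: localization.** Restrict cochains, restrict from $\tau$ to $\tau_\flat$, and invert $f$. This gives a map of complexes of $(\mathfrak h',B_h)$-modules
$$b:\mathcal N\to\mathcal C:=C^\bullet\big(\mathfrak r+\mathfrak k'',\,L_K^s\times M'';\ \mathrm{Hom}(\tau_\flat,\mathscr Y_1[f^{-1}])\big).$$
By Lemma 2.4, $\mathscr Y_1[f^{-1}]=\delta_{R^s}\boxtimes\delta_{U^s}$. Multiplication by the matrix coefficients of $\tau_\flat$ identifies the $(\mathfrak r,L_K^s)$-cochains with de Rham forms on $L_K^s\backslash R$, with constant coefficient space $\tau'$. The support $L_K^s\backslash R^s\cong N^s$ is an affine space of codimension $c-e$. So the $(\mathfrak r,L_K^s)$-cohomology is $\delta_{U^s}\otimes\tau'$, in degree $c-e$ only.

Vector fields act trivially on de Rham cohomology. Hence $\mathfrak h'$ acts on this space through (5), and the space is $\tilde\sigma$.

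The group $K''$ moves points only along $N$-orbits, so $(\mathfrak k'',M'')$ acts trivially already on the $\mathfrak n$-cohomology, which lies in a single degree. Cup product with invariant forms therefore gives an isomorphism in $\mathbf D(\mathfrak h',B_h)$:
$$\bigoplus_kH^k(\mathfrak k'',M'')\otimes\tilde\sigma[-k]\ \cong\ \mathcal C[c-e].\tag{7}$$
Under (7), $\hat\eta$ acts by multiplication by $\eta$. Indeed, its restriction to $\mathfrak r+\mathfrak k''$ is $\gamma$-invariant, so it comes from $\mathfrak l_K+\mathfrak k''$. Its components of positive degree on $\mathfrak l_K$ act by zero, by the Künneth formula and concentration in one degree.

**Step 2: the composite $ba:\sigma\to\mathcal C[c-e]$ is nonzero.** Precompose it with the unit $L[-e]\to\sigma$, and restrict further to absolute $\mathfrak r$-cochains. By the construction of $a$, the resulting morphism in $\mathbf D(\mathfrak h')$ is induced by the Thom class of $Z\cap X_f$. This class is the product of the Thom classes of $R^s$ and $U^s$. So, after a shift, the morphism factors as
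$$L\xrightarrow{\ \Psi(r)\ }\tilde\sigma[e]\longrightarrow\mathcal C_{\rm abs}[e],\qquad \mathcal C_{\rm abs}=C^\bullet\big(\mathfrak r;\mathrm{Hom}(\tau_\flat,\mathscr Y_1[f^{-1}])\big)[c-e].$$
Here $H^q(\mathcal C_{\rm abs})=H^q_{\rm dR}(R^s)\otimes\tilde\sigma$, and $\tilde\sigma\to\mathcal C_{\rm abs}$ includes the constants in degree zero.

The cohomology of the cone $Q$ of $\tilde\sigma\to\mathcal C_{\rm abs}$ thus consists of copies of $\tilde\sigma$ in nonnegative degrees. Lemma 3.4(1) gives $\mathrm{Hom}(L,Q[e-1])=0$ and $\Psi(r)\ne0$. Hence the composite is nonzero.

Since $\mathcal C[c-e]$ has no cohomology in negative degrees, the map $H^0(ba):\sigma\to\tilde\sigma$ is nonzero.

**Step 3: the left inverse.** By (7) and Lemma 3.4(2), the adjoint of $b$ is a morphism
$$\hat b:\mathcal N[c-e]\to\bigoplus_kH^k(\mathfrak k'',M'')\otimes\Gamma_{B_h}^B\tilde\sigma\,[-k]$$
in $\mathbf D(\mathfrak h',B)$. The adjoint $\varphi:\sigma\to\Gamma_{B_h}^B\tilde\sigma$ of $H^0(ba)$ is injective by Lemma 3.3. Both modules are induced from $B^\circ B_h$, so by Lemma 3.4(2) they have the same finite $B^\circ$-multiplicities. Thus $\varphi$ is bijective.

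On cohomology, $\hat b\,a_{\mathcal Q}$ is the tensor product of $\varphi$ with the inclusion $\mathcal Q^*\subset H^*(\mathfrak k'',M'')$. Composing with a projection onto $\mathcal Q^*$ gives an isomorphism. ∎

## 4. Proof of Theorem A

Put $\Sigma^\circ=R^e\Gamma_{M'}^{K_1'}\mathscr Y_2$ and $\sigma^\circ=\mathrm{Hom}_K(\tau,\Sigma^\circ)$. Restricting forms from $B/B_h$ to $K_1'/M'$ gives an $(\mathfrak s,KK_1')$-map $\Sigma\to\Sigma^\circ$.

**4.1. Lemma.** *Let $E$ be a genuine $(\mathfrak g',K_1')$-module of finite length. For large $t$ and all $i$, the map*
$$H_i(\mathfrak g',K_1';\sigma\otimes E)\to H_i(\mathfrak g',K_1';\sigma^\circ\otimes E)$$
*is bijective.*

*Proof.* We may assume that $E$ is irreducible. The algebra $\mathcal Z=\mathcal U(\mathfrak g')^{G'}$, acting on $\sigma$ and $\sigma^\circ$, then acts on both homologies by a character $\chi$ determined by $E$. Let $\mathrm{Kos}$ denote the Koszul complex on a finite set of generators of $\ker\chi$. A bounded complex is acyclic if its Koszul complex is acyclic and $\ker\chi$ acts nilpotently on its cohomology. So it suffices to prove that $\mathrm{Kos}(\sigma)\to\mathrm{Kos}(\sigma^\circ)$ is a quasi-isomorphism.

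**Step 1: reduction to a boundary.** Let $F=B/B_h\exp(\mathfrak v^-)$, a projective variety of dimension $e$. The stabilizer of its base point in $K_1'$ is $M'$. Indeed, if $l\exp x\in G'$ with $l\in L'$ and $x\in\mathfrak u^-$, conjugating by $J_2$ shows that $x\in\mathfrak g'\cap\mathfrak u^-=0$. Hence $F^\circ=K_1'/M'$ is an affine open subset of $F$. It is dense, because $B=K_1'B^\circ$.

The module $L$ defines a flat bundle $\mathcal L$ on $F$. Its fibre $L_y$ at $y=gB_h\exp(\mathfrak v^-)$ is a generalized Verma module for $\mathfrak q_y=\mathrm{Ad}(g)\mathfrak q'$. The map $B/B_h\to F$ is a bundle of affine spaces. So $\sigma\to\sigma^\circ$ is the restriction
$$H^e_{\rm dR}(F,\mathcal L)\to H^e_{\rm dR}(F^\circ,\mathcal L).$$
All other de Rham groups vanish. For $F$ this follows from Lemma 3.3 and (Z2). For $F^\circ$ it holds because (4) makes $L$ a projective $(\mathfrak k_1',M')$-module.

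**Step 2: $\mathrm{Kos}(L_y)$ is acyclic for $y\notin F^\circ$.** Choose an $\iota$-stable Cartan subalgebra of $\mathfrak h'$ inside $\mathfrak q_y\cap\iota\mathfrak q_y$. Let $h_y$ be the conjugate of $h$ in it that defines $\mathfrak q_y$, and put $\lambda=h_y+\iota h_y\in\mathfrak g'$.

If $\lambda=0$, then $\mathfrak g'+\mathfrak q_y=\mathfrak h'$. Taking $J_1$-invariants would show that $K_1'y$ is open, and hence equal to $F^\circ$. So $\lambda\neq0$.

Since $2\lambda$ is a cocharacter, $\langle h_y,\lambda\rangle=\frac12\langle\lambda,\lambda\rangle$ is bounded below by a positive constant independent of $y$. Also $|\lambda|\le2|h|$. Roots take values in $\{0,\pm1\}$ on $h_y$ and on $\iota h_y$, so a root positive on $h_y$ is nonnegative on $\lambda$. Consequently $\lambda$ acts semisimply on $L_y$, with eigenvalues in a discrete set bounded below by
$$2t\langle h_y,\lambda\rangle-O(1),$$
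uniformly in $y$.

Filter $L_y$ by the $\mathfrak g'$-submodules generated by the eigenspaces with eigenvalue at most $\nu$. Each quotient is generated by vectors of one eigenvalue $\nu$ that are killed by the negative eigenspaces of $\mathrm{ad}\,\lambda$ in $\mathfrak g'$. It is therefore annihilated by the element $z_\nu\in\mathcal Z$ with Harish-Chandra image
$$\Lambda\mapsto\prod_w\big((w\Lambda)(\lambda)+\rho_\lambda-\nu\big).$$
Here $w$ runs over the Weyl group of $G'$, and $\rho_\lambda$ is half the sum of the positive eigenvalues of $\mathrm{ad}\,\lambda$ on $\mathfrak g'$. For large $t$ we have $\chi(z_\nu)\ne0$ for every $y$ and every eigenvalue $\nu$. So each quotient has acyclic Koszul complex, and hence so does $L_y$.

**Step 3: passage to sheaves.** The complex $\mathcal K=\mathrm{Kos}(\mathcal L)$ is bounded, with locally free terms of countable rank. We claim that $\mathcal K\otimes\mathcal F$ is acyclic for every coherent $\mathcal F$ supported outside $F^\circ$.

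By Noetherian induction, we may work on an affine open set with $\mathcal F=\mathcal O_S$ and $S$ irreducible. If $S$ is a point, Step 2 applies. Otherwise, by induction, every nonzero function on $S$ acts bijectively on the cohomology. The cohomology is then a vector space over $\mathbb C(S)$ of countable dimension over $\mathbb C$, so it is zero.

Let $j:F^\circ\to F$ be the inclusion. The sheaf $j_*\mathcal O/\mathcal O$ is a union of such sheaves $\mathcal F$. Hence $\mathcal K\to j_*j^*\mathcal K$ is a quasi-isomorphism. Taking de Rham hypercohomology completes the proof. ∎

**4.2. Proof of Theorem A.** Put $E=\rho^\vee$ and $P_i=H_i(\mathfrak g',K_1';\Sigma\otimes E)$. This is a $(\mathfrak g,K)$-module.

By Lemma 2.6 for the first pair, $C_\bullet(\mathfrak g',K_1';\mathscr Y_1\otimes E)$ is a resolution of $\Theta_1(\rho)$. Apply $C_\bullet(\mathfrak g',K_1';\,\cdot\otimes E)$ to (6); this functor commutes with $R\Gamma_M^K$. Taking cohomology and cup products with the forms $\hat\eta$ gives a $(\mathfrak g,K)$-map
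$$\bigoplus_{k-i=j-c+e}\mathcal Q^k\otimes P_i\longrightarrow\Gamma^j\Theta_1(\rho).\tag{8}$$
By Proposition 3.5, it is injective on the $\tau_0(t)$-component for large $t$. So its kernel is negligible.

By Lemma 4.1, the map $P_i\to H_i(\mathfrak g',K_1';\Sigma^\circ\otimes E)$ has negligible kernel and cokernel. By (Z2), $\Sigma^\circ=\Pi_{M'}^{K_1'}(\mathscr Y_2\otimes\varepsilon)$, and by (4) the higher derived functors vanish here. Shapiro's lemma, applied twice, and the projectivity of $\mathscr Y_2$ now give
$$H_i(\mathfrak g',K_1';\Sigma^\circ\otimes E)=H_i(\mathfrak g',M';\mathscr Y_2\otimes\varepsilon\otimes E)=T_2\big(L_i\Pi_{M'}^{K_2'}(E\otimes\varepsilon)\big).$$
By (Z2), the last module is $\Theta_2(\Gamma'^{\,i}(\rho\otimes\varepsilon))$. This proves (1).

If $K_1'\subset K_2'$, then $e=0$, $B=B_h$ and $\Sigma=\Sigma^\circ=\mathscr Y_2$. In this case $\sigma=\tilde\sigma=L$, and Lemmas 3.3, 3.4 and 4.1 hold trivially for every $\tau$. Hence Proposition 3.5 holds for every $\tau$, and (8) is injective. ∎

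## 5. Proof of Theorem B

**5.1.** We use Harish-Chandra's theorem [LMc] in the following form. Let $\pi$ be irreducible and $V$ of finite length. If $\mathrm{Hom}_K(\tau,\pi)$ and $\mathrm{Hom}_K(\tau,V)$ have a common simple $\mathcal U(\mathfrak g)^K$-subquotient, then $\pi$ is a subquotient of $V$, up to the twist allowed in Theorem B.

To see this, note that $\tau|_{\mathfrak k}$ is multiplicity free. Let $K^\natural$ be the stabilizer of an irreducible summand $\tau^\natural$. Then $\mathcal U(\mathfrak g)^K$ maps onto the Hecke algebra $(\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak k)}\mathrm{End}\,\tau^\natural)^{K^\natural}$. So $\pi$ and $V$ share a $(\mathfrak g,K^\natural)$-constituent. Since $K/K^\natural$ is abelian, Clifford theory gives the assertion.

**5.2. Lemma.** *Let $(G_2,G_2')$ be in the stable range, and let $\tau$ occur in $\mathscr Y_2$. Suppose that all $H'$-conjugates of $x\in\mathcal U(\mathfrak h')$ annihilate $L(\tau)$. Then $\omega(x)\circ v=0$ for every $\mathscr A$-module $\mathcal M$ and every $\mathfrak r$-map $v:\tau_\flat\to\mathcal M$.*

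*Proof.* By Lemma 2.4, $\mathfrak h'$ acts on $\mathrm{Hom}_{\mathfrak r}(\tau_\flat,\mathcal M[f^{-1}])$ through (5), and (5) sends $x$ to zero. So a power of $f$ kills the image of $\omega(x)v$. Twisting $\mathcal M$ by $g\in H'$ gives the same conclusion for $gf\in\mathscr A$.

Let $W_+\subset W$ be the $\gamma$-eigenspace containing the linear coordinates of $X_+$. It is isotropic. The elements $gf$ span a finite-dimensional subspace $I$ of the commutative algebra $S(W_+)$, and they commute with $\omega(\mathfrak n)$.

Suppose that $\omega(x)v\ne0$. Multiplying a highest weight vector in its image by elements of $I$, we reach a vector $u\neq0$ with $Iu=0$. It is killed by $\mathfrak n$, and it is an $\mathfrak l_K$-highest weight vector whose weight is that of some $\tau(k)_\flat$.

Arrange a basis of $W_+$ into one $n\times m$ matrix $(x_{ia})$ for each factor $\mathrm{GL}_n$ of $L_K$. Here $m=2n$ in case (I) and $m=p+q$ in case (II). Consider the products of one maximal minor from each matrix. Their traceless parts form an irreducible $H'$-module, namely $I$. Their remaining parts are combinations of multiples of $H'$-invariant quadrics in $S^2(W_+)$, and these quadrics lie in $\omega(\mathfrak n)$. Hence every such product kills $u$.

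Write $x_S$ for the maximal minors of one matrix, and $\partial_S$ for the minors of the dual variables. By the Capelli identity [HU], $\sum_S\partial_Sx_S$ acts on a highest weight vector by $\prod_{i=1}^n(d_i+m-i+1)$, where $d_i$ is its eigenvalue under $\sum_ax_{ia}\partial_{ia}$.

For $u$ we have $d_i=\ell_i+n-m$, where the $\ell_i\ge0$ are the row lengths of the corresponding diagram of $\tau(k)$. The scalar is thus $\prod_i(\ell_i+n-i+1)\ne0$. The product of these operators over all the matrices acts on $u$ by a nonzero scalar. It also kills $u$, which is a contradiction. ∎

**5.3. Proof of Theorem B(1).** By (Z1) and (2), $\pi$ is a module over $\mathscr A^{G'}$. The algebra $\mathcal Z=\mathcal U(\mathfrak g')^{G'}$ acts on it by the character $\chi$ of $\rho_1$. Since $\mathscr A^{G'}$ is a bimodule summand of $\mathscr A$, the module $\pi$ embeds in $\mathcal M=\mathscr A\otimes_{\mathscr A^{G'}}\pi$.

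Outside the two excluded families, $H'=H'^\circ G'$. So if $x\in\mathcal U(\mathfrak h')^{G'}$ annihilates $L(\tau)$, so do all its $H'$-conjugates. By Lemma 5.2, $x$ then annihilates $\mathrm{Hom}_K(\tau,\pi)$. This space is therefore a module over the image $\mathcal E$ of $\mathcal U(\mathfrak h')^{G'}$ in $\mathrm{End}\,L(\tau)$. Choose a simple submodule $S$.

By (4), restriction to $\tau'$ embeds $\mathcal E$ as a left submodule of $\mathcal H=\mathrm{Hom}_{K_2'}(\tau',L(\tau))$. By Harish-Chandra's finiteness theorem, $\mathcal H$ is finitely generated over $\mathcal Z$. Put $\mathfrak i=\ker\chi$. The Artin–Rees lemma gives $\mathcal E\cap\mathfrak i^k\mathcal H\subset\mathfrak i\mathcal E$ for some $k$. As $S$ is a quotient of $\mathcal E/\mathfrak i\mathcal E$, it is a subquotient of $\mathcal H/\mathfrak i^k\mathcal H$.

Let $E$ be the quotient of $\mathcal U(\mathfrak g')\otimes_{\mathcal U(\mathfrak k_2')}\tau'^*$ by the transpose of $\mathfrak i^k$. It has finite length, and
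$$\mathrm{Hom}_K(\tau,T_2E)=\mathcal H/\mathfrak i^k\mathcal H.$$
Since $T_2$ is exact, $S$ occurs in $\mathrm{Hom}_K(\tau,T_2E_0)$ for some irreducible constituent $E_0$ of $E$. Take $\rho_2=E_0^\vee$, and apply (2) and §5.1. ∎

**5.4. Proof of Theorem B(2).** Let $x\in\mathcal U(\mathfrak g)^K$. Using the Helgason–Shimura theorem, the proof of [Ma, Lemma 3.3] produces $z\in\mathcal U(\mathfrak k)^K$ with
$$\omega(x-z)\in\omega\big(\mathrm{Ann}_{\mathcal U(\mathfrak g')}(\rho_1)\cdot\mathcal U(\mathfrak h')\big).$$
So $x-z$ annihilates all of $\Theta_1(\rho_1)$ and $\Theta_2(\rho_2)$. By (Z1), it annihilates $\pi$ as well. Hence $\mathcal U(\mathfrak g)^K$ acts by the same character on the $\tau$-components of $\pi$ and $\Theta_2(\rho_2)$. Now apply §5.1. ∎

## 6. Examples

**6.1. Changing the signature of the larger group.** Keep $G'$ and its Cartan involution fixed, and transfer from signature $(p,q)$ to $(p+r,q-r)$.

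| $G_1$ | $G_1'=G_2'$ | jointly stable when | $c$ |
|---|---|---|---|
| $\mathrm O(p,q)$ | $\mathrm{Sp}(2n,\mathbb R)$ | $p,\ q-r\ge2n$ | $nr$ |
| $\mathrm U(p,q)$ | $\mathrm U(n_1,n_2)$, $n=n_1+n_2$ | $p,\ q-r\ge n$ | $nr$ |
| $\mathrm{Sp}(p,q)$ | $\mathrm O^*(2n)$ | $p,\ q-r\ge n$ | $2nr$ |

For every genuine $\rho$ of finite length, Theorem A gives an injection
$$\mathcal Q^k\otimes\Theta_{p+r,q-r}(\rho)\hookrightarrow\Gamma^{c+k}\Theta_{p,q}(\rho).$$
In the last two rows, $\mathcal Q^*$ is the full cohomology of the complex, respectively quaternionic, Grassmannian of $r$-planes in dimension $p+r-n$. The results of [LMT] and [Ma, §5] for these families concern characters and unitary highest weight modules.

**6.2. Unitary highest weight modules.** Take $G_1\cong G_2\cong\mathrm{Sp}(2n,\mathbb R)$, with $M=\mathrm{GL}_{n_1}\times\mathrm{GL}_{n_2}$ and $n=n_1+n_2$. Take $G_1'=\mathrm O(m)$ and $G_2'=\mathrm O(p,q)$. Joint stability means $p\le n_1$ and $q\le n_2$. Here $c=pn_2+qn_1$ and $e=pq$.

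**6.3. Proposition.** *In the jointly stable setting of §6.2, let $\mathrm{Gr}$ be the Grassmannian of $(n_1-p)$-planes in $\mathbb C^{n-m}$. For every genuine finite-dimensional $\rho$, modulo negligible modules,*
$$\Gamma^j\Theta_1(\rho)\cong H^{j-c+e}(\mathrm{Gr})\otimes\Theta_2(\rho\otimes\varepsilon).$$

*Proof.* Here $M'=K_2'$, so only $i=0$ occurs in (1). Also $\mathcal Q^*=H^*(\mathrm{Gr})$, since this ring is generated by Chern classes. It suffices to show that $a_{\mathcal Q}$ is an isomorphism.

We have $B=H'=\mathrm{GL}_m$, and $\mathscr Y_1=\bigoplus\pi_\xi\otimes\xi$ for the compact dual pair $(\mathrm U(n_1,n_2),\mathrm U(m))$. By the correspondence of infinitesimal characters, only $\xi=\sigma$ contributes to $H^*(\mathcal N)$.

If $\tau$ has diagrams $(\ell,\ell')$, the formulas of [KaV] show that the lowest $M$-type of $\pi_\sigma$ has diagrams $(\ell+n_2-q,\ \ell'+n_1-p)$. Its highest weight is that of $\tau$ plus the sum of the $c-e$ noncompact roots of $\mathfrak n$. The module $\pi_\sigma$ is unitary and has the infinitesimal character of $\tau$.

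By [VZ, Proposition 6.1], it is therefore an $A_{\mathfrak q}(\lambda)$ with Levi subgroup $\mathrm U(1)^m\times \mathrm U(n_1-p,n_2-q)$. By [VZ, Theorem 5.5],
$$H^j(\mathcal N)=H^{j-c+e}(\mathrm{Gr})\otimes\sigma.$$
So the split injection $a_{\mathcal Q}$ is an isomorphism by dimension. ∎

Thus the multiplicities in Theorem A cannot be increased in general. For characters, the copy in degree $c-e$ is the one in [Ma, Theorem 5.3], after interchanging the degrees for types A and C in its Table 1. The copies in higher degrees are not listed there.

**6.4. Limits of the theorems.**

*(a) The embedding need not be onto, and the cokernel need not come from any real form.* Transfer from $\mathrm U(1,2)$ to $\mathrm U(2,1)$, with $G'=\mathrm U(1)$. For a suitable character $\rho$, the module $\Theta_1(\rho)$ has a basis $z_1^az_2^{-b}z_3^{-d}$, with $a\ge0$, $b,d\ge1$ and $a-b-d=-3$.

For fixed $d$, these vectors span an $\mathfrak{sl}_2$-Verma module of lowest weight $|d-2|+1$. Its first derived functor module has dimension $|d-2|$. The submodule $\Theta_2(\rho)\subset\Gamma^1\Theta_1(\rho)$ accounts exactly for $d\ge3$, so the cokernel is one-dimensional. But all full lifts to $\mathrm U(2,1)$ from $\mathrm U(1,0)$ or $\mathrm U(0,1)$ are irreducible and infinite-dimensional.

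*(b) Negligible constituents can be lost, even $\theta_2(\rho_2)$ itself.* In §6.2 take $n_1=n_2=p=q=1$, and let $\tau$ be the $K$-type of the constants in $\mathscr Y_2$. Then $L(\tau)$ has the infinitesimal character of the trivial $\mathfrak{gl}_2$-module. So $\mathfrak h'$ acts trivially on the rational $\mathrm{GL}_2$-modules $H^j(\mathfrak k,M;\mathrm{Hom}(\tau,\mathscr Y_1))$.

Choose a two-dimensional irreducible $\rho$ such that $\rho_2=\rho\otimes\varepsilon$ contains $\tau'$ on $\mathrm O(1)\times \mathrm O(1)$. Then $\tau$ occurs in no $\Gamma^j\Theta_1(\rho)$. It does occur in $\theta_2(\rho_2)$, being a $K$-type of $\Theta_2(\rho_2)$ of minimal degree [H2].

*(c) Separate stability is not enough.* Take $(\mathrm U(1,1),\mathrm U(1))$ with $J_2=-J_1$. The transfer functors are the identity in degree zero and vanish otherwise. One Fock model gives infinite-dimensional irreducible lowest weight modules, and the other gives highest weight modules. So there is no common constituent.

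*(d) Theorem B(1) fails for $\mathrm{Sp}(p,q)$.* Take $G'=\mathrm O^*(2)$ and $G_1=\mathrm{Sp}(p+q)$, with $p,q\ge1$. For $k>0$, the module $S^k(\mathbb C^{2p+2q})$ has the form $\Gamma^0\Theta_1(\rho)$, and all its $K_2$-types occur in $\mathscr Y_2$. It is not unitarizable for $\mathrm{Sp}(p,q)$, whereas every lift from the compact group $\mathrm O^*(2)$ is.
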